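# Projective isomonodromy from a common eigenvector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mitschi and Singer proved that an absolutely irreducible parameterized system with regular singularities is projectively isomonodromic if and only if the commutator subgroup of its parameterized Picard–Vessiot group is conjugate to a group of constant matrices. We give a short proof that uses no structure theory of algebraic or differential algebraic groups. Its main step is that commuting operators have a common eigenvector. The proof also shows that irreducibility suffices in place of absolute irreducibility.

## 1. The theorem

### Setting

Let $P\subset\mathbb C^r$ be a simply connected domain, $\mathcal O$ its ring of holomorphic functions, and $F$ the fraction field of $\mathcal O$. Write $\partial_j=\partial/\partial t_j$. Consider an $n\times n$ system

$$\partial_xY=A(x,t)\,Y, \tag{1}$$

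where $A$ is rational in $x$ with coefficients in $\mathcal O$. As in [MS1, §§6–7], the singular points $\alpha_1(t),\dots,\alpha_m(t)$ move holomorphically inside fixed disjoint closed discs of $\mathbb P^1$, and the system is holomorphic elsewhere. After a constant Möbius transformation, $0$ and $\infty$ lie outside the discs.

Let $Y$ be the solution with $Y(0,t)=I$. Continuation around the $i$-th disc sends $Y$ to $YM_i$, with $M_i\in\mathrm{GL}_n(\mathcal O)$. Let $\Gamma$ be the group generated by the $M_i$. For $s\in P$, evaluation $g\mapsto g(s)$ maps $\Gamma$ onto the monodromy group $\Gamma(s)\subset\mathrm{GL}_n(\mathbb C)$ of the system at $t=s$.

We assume throughout that the singular points are *parameterized regular singular* [MS2, Definition 2.3]. That is, near a base parameter, a local gauge transformation that is meromorphic along $x=\alpha_i(t)$, as is its inverse, makes the pole simple. We use only the following standard consequence [MS2, §2].

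> **(R)** There are a ball $U\subset P$ and an integer $N\ge0$ such that, for $t\in U$, the matrices $Y$, $Y^{-1}$ and $\partial_jY$ are $O(|x-\alpha_i(t)|^{-N})$ as $x\to\alpha_i(t)$ in any sector.

Indeed, Gronwall's inequality at the simple pole gives such a bound for $Y^{\pm1}$, locally uniformly in $t$. Cauchy's inequality then gives one for $\partial_jY$.

The system is **projectively isomonodromic** if there are $c_i\in\mathcal O^\times$ and $C_i\in\mathrm{GL}_n(\mathbb C)$ such that, for every $t\in P$, some fundamental solution has monodromy matrices $c_i(t)C_i$. Equivalently, for every $t\in P$ there is $X_t\in\mathrm{GL}_n(\mathbb C)$ with

$$M_i(t)\,X_t=c_i(t)\,X_t\,C_i\qquad(1\le i\le m). \tag{2}$$

No regularity of $t\mapsto X_t$ is required.

Let $k_0$ be a differentially closed field for $\partial_1,\dots,\partial_r$, with constants $\mathbb C$, that contains $\mathbb C(t)$ and the coefficients of $A$. We take $k_0\supset F$, which loses no generality (see §5). The field $k_0$ is algebraically closed. Put $k=k_0(x)$.

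Expand $Y$ in powers of $x$, and let $K\subset k_0((x))$ be the differential field generated over $k$ by its entries. The **parameterized Picard–Vessiot group** $G$ consists of those $g\in\mathrm{GL}_n(k_0)$ for which $Y\mapsto Yg$ defines a $k$-automorphism of $K$ commuting with $\partial_x,\partial_1,\dots,\partial_r$ [CS].

The system is **irreducible** if no gauge transformation in $\mathrm{GL}_n(k)$ puts it in proper block triangular form. It is **absolutely irreducible** if the same holds over every finite extension of $k$.

### Statement

**Theorem.** *Consider the following conditions, with conjugacy taken in $\mathrm{GL}_n(k_0)$.*

* **(a)** *The system (1) is projectively isomonodromic.*
* **(b)** *$G$ is conjugate to a subgroup of $k_0^\times\cdot\mathrm{GL}_n(\mathbb C)$.*
* **(c)** *The commutator subgroup $(G,G)$ is conjugate to a subgroup of $\mathrm{GL}_n(\mathbb C)$.*

*One always has* (a) ⇒ (b) ⇒ (c). *If (1) is irreducible, the three conditions are equivalent. Without irreducibility,* (b) *implies* (a) *outside the zero set of a nonzero element of $\mathcal O$.*

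### Previous work and what is new

For absolutely irreducible systems, (a) ⇔ (c) is the main theorem of Mitschi and Singer [MS1, Corollary 10 and Proposition 15]. The comparison of (a) and (b) is their Proposition 9. Numbers refer to the arXiv version. Theirs is the only proof I know of, and it is the one described in the survey [Mi]. It has two substantial parts.

* For (a) ⇒ (b), it invokes Bolibruch's theorem on the holomorphic choice of conjugating matrices [Bo]. It then builds an auxiliary system of rank $2n$ and applies the Cassidy–Singer isomonodromy criterion [CS, Proposition 5.4].
* For (c) ⇒ (b), it passes to identity components in the Kolchin and Zariski topologies and uses the structure of reductive groups. It then applies Cassidy's results on Zariski-dense differential subgroups of semisimple groups [Ca], and finishes with a normalizer lemma.

The proof below needs none of these. Cramer's rule replaces Bolibruch's theorem, and one logarithmic derivative replaces the auxiliary system and the Cassidy–Singer criterion. The main change is to prove (c) ⇒ (a) directly, by comparing $\Gamma$ with a single specialization $\Gamma(s)$. A common eigenvector then produces the conjugating matrix and the scalars $c_i$ at once. Beyond elementary algebra and complex analysis, §§2–4 use two classical theorems, both without parameters.

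* **Burnside.** An irreducible subgroup of $\mathrm{GL}_n(\mathbb C)$ spans $\mathrm M_n(\mathbb C)$. It therefore stays irreducible over every extension field.
* **Schlesinger.** The monodromy group of a regular singular system over $\mathbb C(x)$ is Zariski dense in its Galois group [PS, Theorem 5.8]. In particular, if the system is irreducible, so is its monodromy group.

Since identity components never appear, the theorem extends to all irreducible systems. The proof also gives (2) at every point of $P$. This needs an argument, because conjugacy over $k_0$ by itself controls only generic $t$ (see §5).

The individual devices are known. Finding a character in a space of intertwiners is standard in Clifford theory; see for example [Ka, Appendix A]. Logarithmic derivatives are the usual tool for detecting constant groups [CS], and [AS, §4] treats the version modulo scalars for difference equations. Conjugation over a field of meromorphic functions appears in [Dr]. Lemma 2(i) is due to Mitschi and Singer [MS2, Theorem 3.5], and we include a short proof.

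## 2. Two lemmas

**Lemma 1.** *Consider any family of homogeneous linear equations in finitely many unknowns, with coefficients in $\mathcal O$.*

*(i) If it has a nonzero solution over $k_0$, then it has a nonzero complex solution at every $t\in P$.*

*(ii) There is $t_0\in P$ such that every complex solution at $t_0$ is the value of a solution over $\mathcal O$.*

*Proof.* Let $\delta\in\mathcal O$ be a nonzero minor of maximal size, with $\delta=1$ if the rank is zero. All larger minors vanish identically, so evaluation cannot increase the rank. This proves (i).

For (ii), choose $t_0$ with $\delta(t_0)\ne0$. Keeping the free unknowns constant, Cramer's rule extends any solution at $t_0$ to one with entries in $\delta^{-1}\mathcal O$. Multiply it by $\delta/\delta(t_0)$. ∎

**Lemma 2.** *(i) $\Gamma\subset G$.*

*(ii) If (1) is irreducible, then $\Gamma(s)$ is irreducible for some $s\in P$.*

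*Proof.* (i) Let $K_F\subset F((x))$ be the differential field generated over $F(x)$ by the entries of $Y$. It is a field of meromorphic functions. Continuation around the $i$-th disc is a differential $F(x)$-automorphism of $K_F$ sending $Y$ to $YM_i$. Comparing coefficients of powers of $x$ shows that $k_0\otimes_FF((x))\to k_0((x))$ is injective. Hence $K$ is the fraction field of $k_0\otimes_FK_F$, and the automorphism extends $k_0$-linearly to $K$.

(ii) Let $R\subset\mathcal O$ be the ring generated by the coefficients of the numerators and denominators in $A$. It is countable, and the zero set of a nonzero holomorphic function has measure zero. So for some $s\in U$, evaluation is an isomorphism of $R$ onto a subring $R(s)\subset\mathbb C$.

Suppose that some $T\in\mathrm{GL}_n(\mathbb C(x))$ makes the system at $s$ block triangular. Let $E\subset\mathbb C$ be the field generated by $R(s)$ and the finitely many coefficients of $T$. Since $k_0$ is algebraically closed and uncountable, the inverse isomorphism $R(s)\to R$ extends to a field embedding $E\to k_0$. The induced map $E(x)\to k$ commutes with $\partial_x$, so the image of $T$ makes (1) block triangular. This is a contradiction.

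Thus the system at $s$ is irreducible. It is regular singular by (R), so Schlesinger's theorem applies. ∎

## 3. The main implication: (c) ⇒ (a)

Assume that (1) is irreducible and that (c) holds. Choose $s$ as in Lemma 2(ii). Let $\Gamma$ act linearly on $\mathrm M_n(k_0)$ by

$$g\cdot X=g\,X\,g(s)^{-1},$$

and let $V$ be the subspace fixed by $\Gamma'=(\Gamma,\Gamma)$.

**Step 1: $V\ne0$.** By (c) and Lemma 2(i), there is $h\in\mathrm{GL}_n(k_0)$ such that $\tilde g=h^{-1}gh$ is a constant matrix for every $g\in\Gamma'$. The linear equations

$$\tilde g\,T=T\,g\qquad(g\in\Gamma')$$

have coefficients in $\mathcal O$ and the solution $T=h^{-1}$. By Lemma 1(i), some nonzero complex matrix $T_s$ satisfies $\tilde gT_s=T_s\,g(s)$ for all $g\in\Gamma'$. Then $g\,hT_s=h\tilde gT_s=hT_s\,g(s)$, so $0\neq hT_s\in V$.

**Step 2: a common eigenvector.** Since $\Gamma'$ is normal, $\Gamma$ preserves $V$. It acts there through the abelian group $\Gamma/\Gamma'$. As $k_0$ is algebraically closed, there is a common eigenvector $X\neq0$:

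$$M_i\,X=c_i\,X\,M_i(s),\qquad c_i\in k_0^\times\quad(1\le i\le m). \tag{3}$$

By (3), the kernel of $X$ is stable under $\Gamma(s)$. By Burnside's theorem this group is irreducible on $k_0^n$, so $X$ is invertible.

**Step 3: the scalars are holomorphic.** Taking determinants in (3) gives

$$c_i^{\,n}=\det M_i/\det M_i(s)\in\mathcal O^\times.$$

Because $P$ is simply connected, the right side has $n$ distinct $n$-th roots in $\mathcal O^\times$. These are all of its $n$-th roots in the field $k_0$. Hence $c_i\in\mathcal O^\times$.

**Step 4: specialization.** The equations (3), in the unknown $X$, therefore have coefficients in $\mathcal O$. By Lemma 1(i), they have a nonzero complex solution $X_t$ at every $t\in P$. Its kernel is again stable under $\Gamma(s)$, so $X_t$ is invertible. This is (2) with $C_i=M_i(s)$. ∎

## 4. The other implications

Irreducibility is not assumed in this section.

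**(a) ⇒ (b).** Apply Lemma 1(ii) to the equations (2) and the invertible solution $X_{t_0}$. This gives $H\in\mathrm M_n(\mathcal O)$ with

$$\det H\not\equiv0,\qquad M_iH=c_iHC_i\quad(1\le i\le m). \tag{4}$$

Put

$$Z=YH,\qquad L_j=(\partial_jZ)Z^{-1},\qquad B_j=(\det H)\Bigl(L_j-\tfrac1n(\operatorname{tr}L_j)I\Bigr).$$

Continuation around the $i$-th disc sends $Z$ to $c_iZC_i$. It therefore adds the scalar matrix $(\partial_jc_i/c_i)I$ to $L_j$ and leaves $B_j$ unchanged. Moreover,

$$(\det H)L_j=(\partial_jZ)\operatorname{adj}(H)\,Y^{-1}.$$

So $B_j$ is single-valued and holomorphic away from the $\alpha_i(t)$, including at $x=\infty$. By (R), its singularities are poles of order at most $2N$ when $t\in U$. For these $t$, the matrix $\prod_i(x-\alpha_i)^{2N}B_j$ is thus a polynomial in $x$ of degree at most $2Nm$. Its Taylor coefficients at $x=0$ have entries in $\mathcal O$. Those beyond degree $2Nm$ vanish on $U$, hence on $P$. Therefore $B_j\in\mathrm M_n(k)$.

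Now let $g\in G$, let $\sigma$ be the corresponding automorphism, and put $u=H^{-1}gH$. Then $\sigma(Z)=Zu$, so

$$\sigma(L_j)=L_j+Z\,(\partial_ju)u^{-1}Z^{-1}.$$

Since $\sigma$ fixes $B_j$ and $\det H$, the last term is scalar. Thus $\partial_ju=\lambda_ju$ for some $\lambda_j\in k_0$. If $a$ is a nonzero entry of $u$, then $\partial_j(u/a)=0$ for every $j$, so $u/a\in\mathrm{GL}_n(\mathbb C)$. Hence $H^{-1}GH\subset k_0^\times\cdot\mathrm{GL}_n(\mathbb C)$.

**(b) ⇒ (c).** Scalars cancel in commutators.

**(b) ⇒ (a) outside a zero set.** By Lemma 2(i), we can write $M_i=c_ihC_ih^{-1}$ with $h\in\mathrm{GL}_n(k_0)$, $c_i\in k_0^\times$ and $C_i\in\mathrm{GL}_n(\mathbb C)$. As in Step 3, determinants show that $c_i\in\mathcal O^\times$. The solutions over $k_0$ of the equations $M_iX=c_iXC_i$ therefore have a basis $H_1,\dots,H_d\in\mathrm M_n(\mathcal O)$.

The polynomial $\det(\sum z_\ell H_\ell)$ is nonzero, because $h$ is a solution. Choose $z\in\mathbb C^d$ at which it is a nonzero element of $\mathcal O$, and put $H=\sum z_\ell H_\ell$. Then $X_t=H(t)$ is invertible and satisfies (2) wherever $\det H(t)\ne0$.

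This completes the proof of the theorem. ∎

## 5. Two remarks on the statement

**The zero set is needed for reducible systems.** Take $P=\mathbb C$, $J=\begin{pmatrix}0&1\\0&0\end{pmatrix}$ and

$$A=\Bigl(\tfrac12I+tJ\Bigr)\Bigl(\frac1{x-1}-\frac1{x+1}\Bigr).$$

Then $M_1=M_2^{-1}=-(I+2\pi\sqrt{-1}\,tJ)$. The matrix $H=\operatorname{diag}(t,1)$ satisfies (4) with $c_i=1$ and $C_i=M_i(1)$. The proof of (b) used only (4), so (b) holds. But $M_1(t)$ is scalar exactly when $t=0$, so (a) fails on $P$. For reducible systems, the implication (b) ⇒ (a) in [MS1, Proposition 9] must therefore be read as allowing $P$ to shrink, as Proposition 8 of that paper does explicitly.

**The choice of $k_0$ does not matter.** The proof in [MS1] also needs a field containing the monodromy entries, since it uses [MS2, Theorem 3.5]. Here is the routine reduction to $k_0\supset F$.

Let $F_0$ be the differential field generated by $\mathbb C(t)$ and the coefficients of $A$. Let $k_0\supset F_0$ be any differentially closed field with constants $\mathbb C$. A differential closure $k_*$ of $F_0$ embeds over $F_0$ both in $k_0$ and in a differential closure $k_1$ of $F$. All three fields have constants $\mathbb C$.

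Enlarging a differentially closed field does not change the equations defining $G$ [MS2, Proposition 3.3]. So (b) and (c) are first-order statements with parameters in $k_*$. The same is true of reducibility by a gauge matrix of any given degree. By quantifier elimination for differentially closed fields [Mc], each of these statements has the same truth value over $k_0$, $k_*$ and $k_1$. Condition (a) does not involve the field. The theorem for $k_1\supset F$ therefore gives the theorem for $k_0$.
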